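\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}{PROPOSITION}[section]
\newtheorem{lemma}{LEMMA}[section]
\newtheorem{corollary}{COROLLARY}[section]
\theoremstyle{definition}
\newtheorem{definition}{DEFINITION}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\gO}{\Omega}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title[Symmetry without convexity]{Symmetry results for elliptic systems via Morse index, without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that solutions of fully coupled cooperative elliptic systems in a ball or an annulus of $\R^N$ are foliated Schwarz symmetric if their Morse index is at most $N-3$. No convexity of the nonlinearity is assumed, and scalar equations are included. For an arbitrary system, Morse index $j\le N-3$ implies invariance under $O(N-j)$, and this bound is optimal in every dimension. We also construct cooperative systems having solutions with no symmetry, of Morse index $N$ in every dimension and of Morse index one for $N=2,3$.
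\end{abstract}

\maketitle

\section{\textbf{Introduction and statement of the results}}

Let $\gO$ be a ball or an annulus centered at the origin of $\R^N$, $N\ge2$. We study solutions $U=(u_1,\dots,u_m)\in C^2(\overline\gO;\R^m)$, $m\ge1$, of
\begin{equation}\label{sys}
\begin{cases}-\Delta U=F(|x|,U)&\text{in }\gO\\ U=0&\text{on }\de\gO,\end{cases}
\end{equation}
where $F=F(r,S)=(f_1,\dots,f_m)$ and the derivatives $\de f_i/\de s_j$ are continuous on $[0,\infty)\times\R^m$.

Moving planes give the radial symmetry of positive solutions of cooperative systems in a ball when $F$ is nonincreasing in $r$ (\cite{GNN}, \cite{Tr}). Outside this setting one looks for axial symmetry of solutions of low Morse index. For $m=1$ this approach is due to Pacella \cite{P} and to Pacella and Weth \cite{PW}, who treat Morse index at most $N$ when $f$ or $\de f/\de s$ is convex in $s$. Damascelli and Pacella \cite[Theorem 1.1]{DP} reached Morse index $N$ for fully coupled cooperative systems, assuming that all $\de f_i/\de s_j$ are nondecreasing in every $s_k$ and that $f_i$ is a sum of functions of $(r,s_i,s_k)$. Later they replaced these two assumptions by the convexity of each $f_i$ \cite{DP2}. With Gladiali they treated convex derivatives and Morse index at most $N-1$ \cite{DGP}.

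All these Morse index results require convexity. Symmetry for general nonlinearities is known for global minimizers of constrained problems, see \cite{BWW}, \cite{M}. Our purpose is to obtain it from the Morse index alone. We first fix the terminology.

\begin{definition}
$U$ is \emph{foliated Schwarz symmetric} if, for some unit vector $p$, it is a function of $r=|x|$ and $\theta=\arccos(p\cdot x/|x|)$ and all its components are nonincreasing in $\theta$. We say that $U$ \emph{has no symmetry} if $U\circ g\ne U$ for every $g\in O(N)$ other than the identity.
\end{definition}

\begin{definition}
Put $J_{ij}(x)=\frac{\de f_i}{\de s_j}(|x|,U(x))$. The \emph{Morse index} $\mu(U)$ is the largest dimension of a subspace of $C^1_c(\gO;\R^m)$ on which
$$Q(\Psi)=\int_\gO\Big[|\nabla\Psi|^2-\sum_{i,j}J_{ij}\psi_i\psi_j\Big]dx$$
is negative definite.
\end{definition}

\begin{definition}\label{coupled}
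$J$ is \emph{fully coupled} in an open set $\gO'\subseteq\gO$ if $J_{ij}\ge0$ in $\gO'$ for $i\ne j$ and, for every nonempty proper subset $I$ of $\{1,\dots,m\}$, there are $i\in I$, $j\notin I$ with $J_{ij}\not\equiv0$ in $\gO'$.
\end{definition}

For $\gO'=\gO$ this follows from the coupling hypothesis of \cite{DP}, and it is no restriction if $m=1$. Our main result is the following.

\begin{theorem}\label{main}
Let $U$ be a solution of \eqref{sys} with $\mu(U)\le N-3$, and let $J$ be fully coupled in $\gO$. Then $U$ is foliated Schwarz symmetric. Moreover, either $U$ is radial or all its components are strictly decreasing in $\theta$.
\end{theorem}

To our knowledge this is new also for a single equation. It is a consequence of the next two theorems, the first of which needs no coupling either. For a subspace $E\subseteq\R^N$, we denote by $O(E)$ the group of orthogonal maps fixing $E^\perp$ pointwise.

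\begin{theorem}\label{general}
Let $U$ be any solution of \eqref{sys} with $\mu(U)\le N-3$. Then $U$ is invariant under $O(E)$ for some subspace $E$ of dimension $N-\mu(U)$.
\end{theorem}

\begin{theorem}\label{mirror}
Let $U$ be a solution of \eqref{sys} which is even with respect to a hyperplane through the origin, and let $J$ be fully coupled in $\gO$. Assume that $\mu(U)\le N-1$, or that $\mu(U)\le N$ and $J$ is a symmetric matrix. Then the conclusion of Theorem \ref{main} holds.
\end{theorem}

Theorem \ref{general} is the counterpart, for critical points and for nonvariational systems, of a theorem of Mari\c s \cite{M}, who proved that global minimizers under $j\le N-2$ constraints are $O(N-j)$-invariant.

One would like to drop convexity in the whole range $\mu(U)\le N$ of \cite{DP}. This is impossible, in every dimension.

\begin{theorem}\label{examples}
In each of the following cases, and for every ball or annulus $\gO\subset\R^N$, there are $m$, a smooth $F$ of gradient type and a solution $U$ of \eqref{sys} which has no symmetry:
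\begin{itemize}
\item[i)] $N\ge2$ and $\mu(U)=N-2$;
\item[ii)] $N\ge2$, $\mu(U)=N$, and $\de f_i/\de s_j>0$ on $[0,\infty)\times\R^m$ for all $i\ne j$;
\item[iii)] $N\in\{2,3\}$, $\mu(U)=1$, and $\de f_i/\de s_j>0$ on $[0,\infty)\times\R^m$ for all $i\ne j$.
\end{itemize}
\end{theorem}

\begin{corollary}
The statement ``every Morse index one solution of a fully coupled cooperative system \eqref{sys} is foliated Schwarz symmetric'' is true if and only if $N\ge4$.
\end{corollary}

\begin{remark}
By i), the bound in Theorem \ref{general} is optimal for all $N$. By iii), the bound in Theorem \ref{main} is optimal for $N=3$. For $N\ge4$ we do not know whether Theorem \ref{main} extends to $\mu(U)=N-2$ or $N-1$. By Theorem \ref{mirror}, a counterexample could have no hyperplane of symmetry. All our examples have $m\ge2$.
\end{remark}

We now describe the method. In \cite{P}, \cite{PW}, \cite{DP} the test functions are built from the difference between $U$ and a reflection of $U$, and convexity is what controls $Q$ on them. We differentiate $U$ instead along the conformal vector fields of the spheres parallel to a $k$-dimensional subspace $E$. This gives $k$ test functions, and the sum of their values under $Q$ is $3-k$ times a nonnegative integral in which $F$ does not appear. Trace identities of this kind go back to Lawson and Simons \cite{LS} and Xin \cite{X}. Cheng \cite{C} used one for stable Ginzburg--Landau solutions on spheres, including the borderline case $S^2$.

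To pass from stable solutions to solutions of positive index we let $E$ vary, and choose it so that all $k$ test functions are orthogonal to all negative eigenfunctions. In place of the Borsuk--Ulam theorem, used for a similar purpose in \cite{PW}, we need a lemma on Grassmannians from discrete geometry (\cite{D}, \cite{ZV}).

Section 2 collects the linear and topological tools. Theorems \ref{main}--\ref{mirror} are proved in Section 3. Section 4 contains some applications and the proof of Theorem \ref{examples}.

\section{\textbf{Preliminaries: linear systems and a topological lemma}}

\subsection{Spectral theory}
As in \cite{DP}, we use both the linearized operator $L=-\Delta-J$ and the selfadjoint operator $L^s=-\Delta-J^s$, where $J^s=\frac12(J+J^t)$. Both have quadratic form $Q$. A \emph{negative eigenfunction} is a Dirichlet eigenfunction of $L^s$ with negative eigenvalue. Orthogonality is always meant in $L^2$.

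\begin{proposition}\label{spectral}
\begin{itemize}
\item[i)] $\mu(U)$ is the number of negative eigenvalues of $L^s$ in $\gO$, counted with multiplicity.
\item[ii)] If $\Psi\in H^1_0(\gO;\R^m)$ is orthogonal to all negative eigenfunctions, then $Q(\Psi)\ge0$, with equality only if $L^s\Psi=0$.
\item[iii)] If $Q$ is positive definite on a subspace of $H^1_0(\gO;\R^m)$ of codimension $c$, then $\mu(U)+\dim\ker L^s\le c$.
\item[iv)] If $J$ is fully coupled in a domain $\gO'\subseteq\gO$, the first eigenvalue of $L^s$ in $\gO'$ is simple and has an eigenfunction with positive components.
\end{itemize}
\end{proposition}

Items i)--iii) follow from the spectral theorem. For iv) see \cite[Proposition 2.1]{DP}.

Weak solutions of $L^s\Psi=0$ belong to $W^{2,p}_{loc}$ for all $p<\infty$ and satisfy $|\Delta\Psi|\le C|\Psi|$. By unique continuation \cite{A}, such a solution vanishes in $\gO$ if it vanishes in a nonempty open subset.

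\begin{lemma}\label{ucp}
If $L^s\Psi=0$ in $\gO$, $\Psi$ is even in $x_1$ and $\Psi=0$ on $\{x_1=0\}$, then $\Psi\equiv0$.
\end{lemma}

\begin{proof}
Since $\Psi$ is $C^1$ and even, its gradient also vanishes on $\{x_1=0\}$. Hence the function equal to $\Psi$ for $x_1>0$ and to zero elsewhere is a solution, and unique continuation applies.
\end{proof}

\subsection{Sections over the Grassmannian}
Let $\mathcal G_k$ be the manifold of $k$-dimensional subspaces of $\R^N$, and let $\pi_E$ be the orthogonal projection onto $E$. The next lemma is the one behind the center transversal theorem of \cite{D} and \cite{ZV}. We recall its proof.

\begin{lemma}\label{top}
Let $s_1,\dots,s_{N-k}:\mathcal G_k\to\R^N$ be continuous maps with $s_j(E)\in E$ for all $E$. Then they have a common zero.
\end{lemma}

\begin{proof}
Together the maps form a section of a vector bundle of rank $k(N-k)$ over the closed manifold $\mathcal G_k$, which has the same dimension. All smooth sections transversal to the zero section have the same number of zeros modulo $2$. A continuous section without zeros can be approximated by a smooth one without zeros, so it suffices to find a transversal section with exactly one zero.

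The section $(\pi_Ee_{k+1},\dots,\pi_Ee_N)$ vanishes only at $E=\operatorname{span}(e_1,\dots,e_k)$. Nearby subspaces are graphs of matrices $A:\R^k\to\R^{N-k}$, and $\pi_Ee_j\cdot(e_a+Ae_a)=A_{ja}$ for $a\le k<j$. So this zero is transversal.
\end{proof}

\section{\textbf{Results on semilinear systems}}

\subsection{Preliminary results}
In any orthonormal coordinates, put
$$Z_{ab}=x_a\de_bU-x_b\de_aU\in C^1(\overline\gO;\R^m).$$
If $g_t$ is the rotation by the angle $t$ in the $(x_a,x_b)$-plane, then $U\circ g_t$ solves \eqref{sys}. Differentiating the weak formulation at $t=0$ we get
\begin{equation}\label{kernel}
LZ_{ab}=0\ \text{ in }\gO,\qquad Z_{ab}=0\ \text{ on }\de\gO .
\end{equation}
In particular $Q$ vanishes on the span of the $Z_{ab}$.

For $E\in\mathcal G_k$ let $y=\pi_Ex$ and $\eta=y/|y|$, and define the $E$-valued fields
$$v_i^E=|y|\,\pi_E\nabla u_i-(y\cdot\nabla u_i)\,\eta,\qquad i=1,\dots,m,$$
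extended by zero where $y=0$. Thus $v^E_i/|y|$ is the gradient of $u_i$ along the orbits of $O(E)$. Choose coordinates with $E=\operatorname{span}(e_1,\dots,e_k)$ and set
$$V_b=(v_1^E\cdot e_b,\dots,v_m^E\cdot e_b)=\sum_{a\le k}\eta_aZ_{ab},\qquad b=1,\dots,k.$$
Since $|Z_{ab}|\le C|y|$ for $a,b\le k$ and $|\nabla\eta|\le C/|y|$, the $V_b$ are Lipschitz functions vanishing on $\de\gO$.

\begin{lemma}\label{trace}
For every solution $U$ and every $E\in\mathcal G_k$,
$$\sum_{b=1}^kQ(V_b)=(3-k)\sum_{b=1}^k\int_\gO\frac{|V_b|^2}{|y|^2}\,dx .$$
\end{lemma}

\begin{proof}
The $i$-th components of the $Z_{ab}$, $a<b\le k$, are the coordinates of the bivector $\eta\wedge v_i$, where $v_i=v_i^E$. As $|\eta|=1$ and $\eta\cdot v_i=0$,
\begin{equation}\label{zero}
(\eta\wedge v_i)\cdot(\eta\wedge v_j)=v_i\cdot v_j .
\end{equation}
Let $v=v_i$ and let $\de$ be any of $\de_1,\dots,\de_N$. We have $\eta\cdot\de\eta=0$ and $\eta\cdot\de v=-\de\eta\cdot v$. Hence $\de\eta\wedge v$ is orthogonal to $\eta\wedge\de v$, and
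$$|\de(\eta\wedge v)|^2=|\de v|^2+|\de\eta|^2|v|^2-2(\de\eta\cdot v)^2 .$$
The Jacobian matrix of $\eta$ is $(\pi_E-\eta\otimes\eta)/|y|$. Summing over the $N$ derivatives therefore gives
\begin{equation}\label{first}
|\nabla(\eta\wedge v)|^2=|\nabla v|^2+(k-1)\frac{|v|^2}{|y|^2}-2\frac{|v|^2}{|y|^2}.
\end{equation}
By \eqref{zero} and \eqref{first},
$$\sum_{a<b\le k}Q(Z_{ab})=\sum_bQ(V_b)+(k-3)\sum_b\int_\gO\frac{|V_b|^2}{|y|^2}\,dx,$$
and the left hand side is zero by \eqref{kernel}.
\end{proof}

\begin{lemma}\label{rigid}
If $k\ge3$ and $V_1,\dots,V_k$ are orthogonal to all negative eigenfunctions, then $U$ is invariant under $O(E)$.
\end{lemma}

\begin{proof}
By Proposition \ref{spectral} ii) each $Q(V_b)$ is nonnegative, and by Lemma \ref{trace} their sum is nonpositive. Hence $Q(V_b)=0$ and $L^sV_b=0$ for every $b$. Applying the Laplacian to the identity $\sum_{b\le k}x_bV_b=0$ we obtain
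$$0=2\sum_b\de_bV_b-J^s\sum_bx_bV_b=2\sum_b\de_bV_b .$$
Multiplying by $U$ and integrating by parts,
$$0=\sum_b\int_\gO V_b\cdot\de_bU\,dx=\sum_b\int_\gO\frac{|V_b|^2}{|y|}\,dx .$$
So all $v_i^E$ vanish, and $U$ is constant on the orbits of $O(E)$, which are connected.
\end{proof}

\subsection{Proof of the symmetry results}

\begin{proof}[Proof of Theorem \ref{general}]
Let $k=N-\mu(U)\ge3$, and let $\Phi^1,\dots,\Phi^{N-k}$ be a basis of the space spanned by the negative eigenfunctions. Define
$$s_j(E)=\sum_{i=1}^m\int_\gO\Phi^j_i\,v_i^E\,dx\in E,\qquad E\in\mathcal G_k .$$
These maps are continuous by dominated convergence, so by Lemma \ref{top} they vanish at some $E$. Since $s_j(E)\cdot e_b=\int_\gO\Phi^j\cdot V_b\,dx$, Lemma \ref{rigid} applies to this $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mirror}]
Let $U$ be even in $x_1$. The vectors $e\perp e_1$ with $x_1\de_eU-(x\cdot e)\de_1U\equiv0$ form a subspace. We choose coordinates in which it is spanned by $e_2,\dots,e_k$, with $k=1$ if it is trivial. Every unit vector of $E=\operatorname{span}(e_1,\dots,e_k)$ is the image of $e_1$ under a rotation preserving $U$. Hence $U$ is invariant under all reflections in $O(E)$, and so under $O(E)$. If $k=N$, $U$ is radial.

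Let $k<N$ and $\gO^+=\gO\cap\{x_1>0\}$. The $N-k$ functions $Z_{1b}$, $b>k$, are linearly independent, odd in $x_1$ and even in $x_2,\dots,x_k$. Their restrictions belong to $H^1_0(\gO^+;\R^m)$, and $Q$ vanishes on their span. Since $J$ is even in $x_1$, it is fully coupled in $\gO^+$. Let $\lambda_1$ be the first eigenvalue of $L^s$ in $\gO^+$ and $\Phi>0$ its eigenfunction. Then $\lambda_1\le0$.

Suppose $\lambda_1=0$. Then every $Z_{1b}$, $b>k$, is a multiple of $\Phi$. Thus $k=N-1$, and $Z_{1N}>0$ in $\gO^+$ after replacing $e_N$ by $-e_N$ if necessary. So $U=U(r,\theta)$ with $\cos\theta=x_N/r$, and the formula $Z_{1N}=-x_1U_\theta/(r\sin\theta)$ gives $U_\theta<0$ for $0<\theta<\pi$. This is the assertion.

It remains to exclude $\lambda_1<0$. The operator $L^s$ commutes with the reflections in $x_1,\dots,x_k$, so its negative eigenvalues can be counted separately in each parity class. By simplicity, $\Phi$ is even in $x_2,\dots,x_k$. Extend it oddly in $x_1$ and exchange $x_1$ with $x_j$, $j\le k$. We get a function with $Q<0$ which is odd in $x_j$ and even in the other $k-1$ variables. Hence each of these $k$ classes contains a negative eigenfunction.

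In the class of functions even in all of $x_1,\dots,x_k$, let $\mathcal W$ be spanned by the even extensions of $Z_{1b}|_{\gO^+}$, $b>k$. If $J$ is symmetric, these restrictions are eigenfunctions of $L^s$ in $\gO^+$ with eigenvalue $0$, hence orthogonal to $\Phi$, and we add the even extension of $\Phi$ to $\mathcal W$. In both cases $Q\le0$ on $\mathcal W$. An element of $\mathcal W$ orthogonal to all negative eigenfunctions solves $L^s\Psi=0$, so it is zero by Lemma \ref{ucp}. Therefore this class contains at least $\dim\mathcal W$ independent negative eigenfunctions.

Altogether $\mu(U)\ge k+\dim\mathcal W$. This number is $N$ in general and $N+1$ if $J$ is symmetric, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{general}, $U$ is even with respect to a hyperplane through the origin. Hence Theorem \ref{mirror} applies.
\end{proof}

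\section{\textbf{Examples and comments}}

For $N\ge4$, Theorem \ref{main} covers every solution of Morse index one of $-\Delta u=f(|x|,u)$, for instance those given by the Mountain Pass theorem, whether or not they minimize a constrained problem. For $N\ge5$ it covers all sign changing solutions of Morse index two of $-\Delta u=|x|^\alpha|u|^{p-1}u$, $\alpha\ge0$, $p>1$. This includes $1<p<2$, where neither the nonlinearity nor its derivative is convex. Theorem \ref{general} applies also to competitive systems. The rest of the section is devoted to Theorem \ref{examples}.

\subsection{The common framework}
Let $\Lambda$ be the least Dirichlet eigenvalue of $-\Delta$ in $\gO$ among functions of the form $R(|x|)x_1/|x|$, and let $R>0$ be the corresponding profile. Put $\varphi(x)=R(|x|)x/|x|$, normalized by $\int\varphi_i\varphi_j=\delta_{ij}$. We set
$$\cE=\{p\cdot\varphi:p\in\R^N\},\qquad L_0=-\Delta-\Lambda,\qquad Q_0(\psi)=\int_\gO(|\nabla\psi|^2-\Lambda\psi^2).$$
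The second radial eigenvalue exceeds $\Lambda$: between two critical radii of its eigenfunction, the $x_1$-derivative is an eigenfunction of the above form in a smaller ball or annulus. Hence $\Lambda$ is the second eigenvalue of $\gO$ and $\cE$ is its eigenspace. If $h$ is the first eigenfunction, $Q_0$ is coercive on $H^+=\{\psi\in H^1_0(\gO):\psi\perp h,\ \psi\perp\cE\}$.

In particular the solution $(\varphi_1,\dots,\varphi_j)$ of $-\Delta U=\Lambda U$ has Morse index $j$. So the dimension of $E$ in Theorem \ref{general} cannot be increased.

All our examples have the form
\begin{equation}\label{model}
w_iL_0u_i=\de_iG(|x|,U)\ \text{ in }\gO,\qquad U=0\ \text{ on }\de\gO,
\end{equation}
with constants $w_i>0$. Derivatives of $G(r,S)$ are taken in $S$. In the unknowns $\sqrt{w_i}\,u_i$ this is a gradient system of type \eqref{sys}, in which $\de f_i/\de s_j$ has the sign of $\de_{ij}G$ for $i\ne j$. After the same scaling of the test functions,
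$$Q(\Psi)=\sum_iw_iQ_0(\psi_i)-\int_\gO D^2G(|x|,U)(\Psi,\Psi)\,dx .$$
We write $d=N(N-1)/2$.

\begin{lemma}\label{count}
Let $U$ solve \eqref{model}, let $p_i\cdot\varphi$ be the projection of $u_i$ on $\cE$, and assume that the $p_i$ span $\R^N$. Then $U$ has no symmetry. If $Q$ is positive definite on a subspace of codimension at most $d+j$, then $\mu(U)\le j$.
\end{lemma}

\begin{proof}
The projection on $\cE$ commutes with $O(N)$, so a symmetry of $U$ fixes every $p_i$. For the same reason the $d$ functions $Z_{ab}$, $a<b$, are linearly independent. Now use \eqref{kernel} and Proposition \ref{spectral} iii).
\end{proof}

To produce cooperative systems, let $p_1,\dots,p_m$ span $\R^N$ and satisfy $\sum\gamma_ip_i=0$ with all $\gamma_i>0$. Define $Y:\R^N\to\R^m$ by $Yv=(p_i\cdot v)_i$. We call \emph{admissible} a smooth field $P(x)$ of symmetric $m\times m$ matrices, compactly supported in $\gO\setminus\{0\}$, such that
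$$P_{ij}\le0\ \text{ for }i\ne j,\qquad P(x)Yv=0\ \text{ for }v\perp x .$$
In the next proof we fix the signs by adding a function of $\gamma\cdot S$, an idea reminiscent of Smale's construction \cite{S}.

\begin{lemma}\label{realize}
Let $P$ be admissible, $U=Y\varphi$ and $\delta>0$. There is $G\in C^\infty(\R\times\R^m)$ with $\inf\de_{ij}G>0$ for $i\ne j$ and
$$\nabla G(|x|,U(x))=0,\qquad D^2G(|x|,U(x))=-P(x)+\delta\,\gamma\otimes\gamma\quad\text{in }\gO .$$
In particular $U$ solves \eqref{model} for any weights $w_i$.
\end{lemma}

\begin{proof}
Let $\Sigma=\{(|x|,U(x)):x\in\overline\gO\}$, let $B$ be a left inverse of $Y$, and put $X(r,S)=rBS/|BS|$. Let $\chi$ be a smooth cutoff with compact support in $\{r>0,\ BS\ne0,\ X\in\gO\}$, equal to $1$ near the points of $\Sigma$ with $x\in\operatorname{supp}P$. Define
$$G_0=-\tfrac12\,\chi\,P(X)\big(S-U(X),S-U(X)\big).$$
On $\Sigma\cap\operatorname{supp}\chi$ we have $X=x$, and the differential of $S\mapsto U(X)$ has range in $\{Yv:v\perp x\}$. Hence $\nabla G_0=0$ and $D^2G_0=-P$ on $\Sigma$.

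The open set $\mathcal O$ where $\de_{ij}G_0>-\delta\gamma_i\gamma_j/2$ for all $i\ne j$ therefore contains $\Sigma$. Take $\vartheta\in C_c^\infty(\mathcal O)$ with $0\le\vartheta\le1$ and $\vartheta=1$ near $\Sigma$. With $s=\gamma\cdot S$, put
$$G=G_0+\tfrac12(\delta+C)s^2-Ct^2\vartheta\,\big(1-\cos(s/t)\big).$$
Since $s=0$ on $\Sigma$, $G$ has the required derivatives there. Moreover, uniformly,
$$\de_{ij}G\ge\de_{ij}G_0+\big(\delta+C(1-\vartheta)\big)\gamma_i\gamma_j-O(Ct).$$
For $i\ne j$ this is at least $\delta\gamma_i\gamma_j/4$ if we choose first $C$ large and then $t>0$ small.
\end{proof}

\subsection{A system of Ginzburg--Landau type}

\begin{proof}[Proof of Theorem \ref{examples} i)]
Take $m=N$, $w_1=w_2=1$, $w_i=n$ for $i\ge3$, and $G=-\frac n8(|S|^2-R(r)^2)^2$, with $R$ extended smoothly. Then $U=\varphi$ solves \eqref{model}, and
$$Q(\Psi)=Q_0(\psi_1)+Q_0(\psi_2)+n\sum_{i\ge3}Q_0(\psi_i)+n\int_\gO(\varphi\cdot\Psi)^2 .$$
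Let $\mathcal X$ consist of those $\Psi$ for which $\psi_i\perp h$ when $i\ge3$ and the matrix $(\int\psi_i\varphi_j)$ is symmetric. Its codimension is $d+N-2$. We claim that $Q$ is positive definite on $\mathcal X$ for some $n$. Lemma \ref{count} then gives $\mu(U)\le N-2$, and Theorem \ref{general} forces equality.

If the claim fails, there are $\Psi^n\in\mathcal X$ of unit $L^2$ norm with $Q(\Psi^n)\le0$. As $Q_0(\psi^n_i)\ge0$ for $i\ge3$, they are bounded in $H^1_0$. A weak limit point $\Psi\in\mathcal X\setminus\{0\}$ satisfies
\begin{equation}\label{limit}
x\cdot\Psi=0,\qquad\psi_i\in\cE\ \ (i\ge3),\qquad Q_0(\psi_1)+Q_0(\psi_2)\le0 .
\end{equation}
We show that \eqref{limit} implies $\Psi=M\varphi$ with $M$ antisymmetric, which is impossible in $\mathcal X\setminus\{0\}$.

Subtracting a field of this form preserves \eqref{limit}, so we may assume $\psi_i=\sum_{j\ge3}A_{ij}\varphi_j$ for $i\ge3$, with $A$ symmetric. Write $x=(\rho\cos\theta,\rho\sin\theta,z)$. Then $|(\psi_1,\psi_2)|\ge R\,|Az\cdot z|/(\rho|x|)$, which is square integrable near $\rho=0$ only if $A=0$. Hence $(\psi_1,\psi_2)=\zeta\,(-\sin\theta,\cos\theta)$ for a scalar function $\zeta$. If $\bar\zeta$ is the quadratic mean of $\zeta$ with respect to $\theta$, then
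$$0\ge\int_\gO\Big(|\nabla\zeta|^2+\frac{\zeta^2}{\rho^2}-\Lambda\zeta^2\Big)\ge\int_\gO\frac{\zeta_\theta^2}{\rho^2}+Q_0(\bar\zeta\cos\theta)+Q_0(\bar\zeta\sin\theta).$$
The last two terms are nonnegative, since their arguments are orthogonal to $h$. So $\zeta_\theta=0$. Then $\psi_1,\psi_2\perp h$, and \eqref{limit} gives $\psi_1,\psi_2\in\cE$. Thus $\Psi=M\varphi$, and $M$ is antisymmetric because $x\cdot\Psi=0$.
\end{proof}

\subsection{Cooperative systems with Morse index $N$}

\begin{proof}[Proof of Theorem \ref{examples} ii)]
We use $N+1$ components, labelled $0,\dots,N$. The idea is to make $u_0$ stable by coupling it to the others, each of which contributes one negative direction.

\emph{Step 1: stabilizing $u_0$.} Let $q_1,\dots,q_N$ be the vertices of a regular simplex centered at the origin of $e_N^\perp$. For $\kappa>0$ put $p_i=q_i+\kappa e_N$, $p_0=-\sum_{i\ge1}p_i$ and $\gamma=(1,\dots,1)$. Write $x=\sum_{i\ge1}\sigma_i(x)p_i$, and let $D\subset\gO$ be the set where the $\sigma_i$ are all positive or all negative. As $\kappa\to0$, $|\gO\setminus D|\to0$. So we can fix $\kappa$ and $0\le\chi\in C_c^\infty(D)$ with $\chi=\Lambda$ outside a set of small measure. By the H\"older and Sobolev inequalities, $Q_0(\psi)+\int\chi\psi^2$ is then coercive on $H^1_0(\gO)$. Setting $\sigma_0=0$, define
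$$P(\Psi,\Psi)=\chi\Big(\sum_{i=0}^N\psi_i\Big)\Big(\sum_{i=0}^N(1-C|\sigma_i|)\psi_i\Big).$$
For $x\in D$ both linear factors vanish on $Yv$ when $v\perp x$. For $i\ne j$ we have $P_{ij}=\chi\,(1-\frac C2(|\sigma_i|+|\sigma_j|))$, so $P$ is admissible for large $C$. Also $P_{00}=\chi$. Lemma \ref{realize}, with $\delta$ small, gives $G$ such that $Q_0(\psi)-\int\de_{00}G(|x|,U^0)\psi^2$ is coercive, where $U^0=Y\varphi$.

\emph{Step 2: fixing the lengths and angles of $p_1,\dots,p_N$.} Let $\ell$ run through the linear forms $s_i$ and $s_i-s_j$, where $1\le i\le N$ and $i<j\le N$. Let $p_\ell$ be the corresponding vectors $p_i$ and $p_i-p_j$. For $K>0$ and an integer $n\ge2$ put
$$H(S)=\frac K{n^2}\sum_\ell\Big(\frac{n\,\ell(S)^2}{\int_\gO\ell(U^0)^2}-\frac{\ell(S)^{2n}}{\int_\gO\ell(U^0)^{2n}}\Big),\qquad W=G+H .$$
For symmetric $N\times N$ matrices $A$ and $u_0\in H^1_0(\gO)$ consider
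$$I(A,u_0)=\tfrac12Q_0(u_0)-\int_\gO W(|x|,u_0,Ap_1\cdot\varphi,\dots,Ap_N\cdot\varphi)\,dx .$$
By rotation invariance, the contribution of $H$ to $I$ is $Kn^{-2}\sum_\ell(t_\ell^n-nt_\ell)$, where $t_\ell=|Ap_\ell|^2/|p_\ell|^2$. Hence $(\mathrm{Id},p_0\cdot\varphi)$ is a critical point of $I$. The contribution of $H$ to the second variation $I''$ at this point, in the direction $(B,\psi_0)$, is
$$4K\Big(1-\frac1n\Big)\sum_\ell\frac{(Bp_\ell\cdot p_\ell)^2}{|p_\ell|^4}.$$
By polarization this is positive for every symmetric $B\ne0$. The rest of $I''$ is independent of $K$ and $n$, and it is coercive on $\{B=0\}$ by Step 1. We fix $K$ so that $I''$ is coercive for all $n\ge2$. Since $\de_{ij}H\ge-O(K/n)$ for $i\ne j$, we can then fix $n$ so that $\de_{ij}W>0$ everywhere for $i\ne j$.

\emph{Step 3: the solution.} Consider \eqref{model} with potential $W$ and weights $w_0=1$, $w_i=1/\eps$ for $i\ge1$. We look for $u_i=Ap_i\cdot\varphi+\eps z_i$, $i\ge1$, with $A$ symmetric and $z_i\perp\cE$. With $c_i=\int_\gO\de_iW(|x|,U)\,\varphi\,dx\in\R^N$, we first solve
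\begin{equation}\label{LS}
\begin{gathered}
L_0u_0=\de_0W,\qquad\sum_{i\ge1}c_i\cdot Bp_i=0\ \text{ for all symmetric }B,\\
L_0z_i=\de_iW-c_i\cdot\varphi\qquad(i\ge1),
\end{gathered}
\end{equation}
for $A$ and for $u_0,z_i\in C^{2,1/2}(\overline\gO)$ vanishing on $\de\gO$. When $\eps=0$, the first line does not contain the $z_i$ and says that $I'(A,u_0)=0$. Its linearization at $(\mathrm{Id},p_0\cdot\varphi)$ is Fredholm of index zero and injective by Step 2. The second line then determines the $z_i$, as $L_0$ is invertible on the orthogonal complement of $\cE$. The implicit function theorem gives a solution $U=U^\eps$ of \eqref{LS} for small $\eps>0$, and $U^\eps\to U^0$ in $C^2$.

For $i\ge1$ we have $w_iL_0u_i=\de_iW-c_i\cdot\varphi$. Let $M$ be antisymmetric. Multiply the equation of each $u_i$, $i\ge0$, by $Mx\cdot\nabla u_i$, integrate and add. The terms containing $L_0$ and $W$ vanish by rotation invariance, and we are left with $\sum c_i\cdot MAp_i=0$. For $A$ near the identity, every matrix has the form $B+MA$ with $B$ symmetric and $M$ antisymmetric. As $p_1,\dots,p_N$ is a basis, all $c_i$ vanish. So $U$ solves \eqref{model}.

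\emph{Step 4: the index.} Consider the $\Psi$ with $\psi_0$ arbitrary and $\psi_i=Bp_i\cdot\varphi+\zeta_i$ for $i\ge1$, where $B$ is symmetric and $\zeta_i\in H^+$. They form a subspace of codimension $d+N$. On it, with $H^1_0$ norms and constants $c,C>0$ independent of $\eps$,
$$Q(\Psi)\ge(c-o(1))\|(B,\psi_0)\|^2-C\|(B,\psi_0)\|\,\|\zeta\|+(c/\eps-C)\|\zeta\|^2 .$$
This is positive definite for small $\eps$. By Lemma \ref{count}, $U$ has no symmetry and $\mu(U)\le N$. Finally, for small $\eps$, $Q$ is negative definite on the $N$-dimensional space where $\psi_0=0$ and $\psi_i\in\R h$.
\end{proof}

\subsection{Cooperative systems with Morse index one}
Here it suffices to obtain $\mu(U)\le1$ from Lemma \ref{count}. Indeed, if $\mu(U)=0$, then $Z_{12}\not\equiv0$ would be a first eigenfunction with zero mean, contradicting Proposition \ref{spectral} iv). We use $P$ to tie components together wherever their angular gradients point in the same direction.

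\begin{proof}[Proof of Theorem \ref{examples} iii) for $N=2$]
Let $p_1,p_2,p_3$ be unit vectors with sum zero, $w_i=\gamma_i=1$, and $z_i=p_i\cdot(-\varphi_2,\varphi_1)\in\cE$. Choose $0\le\chi^n_{ij}\in C_c^\infty(\{z_iz_j>0\})$ tending to $+\infty$ locally uniformly in $\{z_iz_j>0\}$. The forms
$$P_n(\Psi,\Psi)=\sum_{i<j}\chi^n_{ij}(z_j\psi_i-z_i\psi_j)^2$$
are admissible. Let $\mathcal X=\{\Psi:\psi_1\perp z_1^+,\ \psi_1\perp z_1^-\}$, which has codimension $2=d+1$. By Lemmas \ref{count} and \ref{realize} it is enough to show that, for some $n$,
$$\sum_iQ_0(\psi_i)+\int_\gO P_n(\Psi,\Psi)\ge\frac1n\|\Psi\|_{L^2}^2\quad\text{on }\mathcal X .$$
Otherwise compactness gives $\Psi\in\mathcal X\setminus\{0\}$ with $\sum Q_0(\psi_i)\le0$ and $z_j\psi_i=z_i\psi_j$ wherever $z_iz_j>0$.

At a point of $\gO\setminus\{0\}$ where $z_i=0$ we have $z_j\ne0$ for $j\ne i$. Near that point, $\psi_i=z_i\psi_j/z_j$ on one side of the nodal line of $z_i$. So $\psi_i$ has zero trace on this line. On each of the two halves of $\gO$ which it bounds, $|z_i|$ is the first Dirichlet eigenfunction. Hence $Q_0(\psi_i)\ge0$, and equality forces $\psi_i=\alpha_iz_i^++\beta_iz_i^-$. Any two of the sets $\{z_i>0\}$ meet, so the $\alpha_i$ coincide, and likewise the $\beta_i$. As $\Psi\in\mathcal X$ they all vanish, a contradiction.
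\end{proof}

For $N=3$ we first work with a continuum of components, labelled by $p\in S^2$, with weight
$$w(p)=1+\tfrac4\pi\,\eps\,p_3+\eps^2\big(p_3^2-\tfrac13\big),\qquad p_3=p\cdot e_3 .$$
The invariant measures on $S^2$ and $SO(3)$ are normalized to have mass one. For $\xi\in S^2$ and $p\ne\pm\xi$ write $p=\cos t\,\xi+\sin t\,\tau$, with $0<t<\pi$ and $\tau$ a unit vector orthogonal to $\xi$. With $\nu=\xi\times\tau$, the frame $(\xi,\tau,\nu)$ is a point of $SO(3)$, and $d\xi\,dp$ is the product of $\frac12\sin t\,dt$ and the Haar measure. We call $\psi(\xi,p)$ \emph{tied} if $\psi=\zeta(\xi,\tau)\sin t$.

\begin{lemma}\label{sphere}
For small $\eps>0$ the form
$$q=\iint w(p)\big(|\nabla_\xi\psi|^2-2\psi^2\big)\,d\xi\,dp,$$
restricted to tied functions, has discrete spectrum and at most four nonpositive eigenvalues.
\end{lemma}

\begin{proof}
We regard $q$ as a form in $\zeta$. Let $D_\xi,D_\tau,D_\nu$ be the derivatives along the rotations of the frame about its own axes. Moving $\xi$ towards $p$, and rotating it about $p$, we find
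$$|\nabla_\xi\psi|^2=(\sin t\,D_\nu\zeta-\cos t\,\zeta)^2+(\cos t\,D_\xi\zeta+\sin t\,D_\tau\zeta)^2 .$$
For $\eps=0$, integration in $t$ gives
$$q_0(\zeta)=\int_{SO(3)}\Big(\tfrac23|D_\nu\zeta|^2+\tfrac23|D_\tau\zeta|^2+\tfrac13|D_\xi\zeta|^2-\zeta^2\Big).$$
So the form domain is $H^1(SO(3))$, whose norm we denote by $\|\cdot\|$, the spectrum is discrete, and $q(\zeta)=q_0(\zeta)+O(\eps)\|\zeta\|^2$.

The operators $-(D_\xi^2+D_\tau^2+D_\nu^2)$ and $iD_\xi$ have joint eigenvalues $l(l+1)$ and $k$, for integers $|k|\le l$, with multiplicity $2l+1$. The eigenvalues of $q_0$ are therefore $\frac13(2l(l+1)-k^2-3)$. The constants have eigenvalue $-1$. The kernel consists of the functions $\omega\cdot\tau+\omega'\cdot\nu$, with $\omega,\omega'\in\R^3$. On the orthogonal complement $\mathcal P$ of these seven dimensions, $q_0$ is coercive. Spherical harmonics of degree two in $\xi$ have eigenvalue $3$.

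The function $\zeta_\omega=\omega\cdot\tau$ corresponds to $\psi_\omega=\omega\cdot p-(\omega\cdot\xi)(p\cdot\xi)$, which satisfies $(-\Delta_\xi-2)\psi_\omega=-4(\omega\cdot\xi)(p\cdot\xi)$. We shall use
$$\int(a\cdot\xi)^2(b\cdot\xi)^2d\xi=\frac{|a|^2|b|^2+2(a\cdot b)^2}{15},\qquad\frac12\int_0^\pi\cos^2t\,\sin^2t\,dt=\frac\pi{16}.$$
They give
\begin{align*}
q(\zeta_\omega)&=\tfrac4{15}\int w\,\big(|\omega|^2-3(\omega\cdot p)^2\big)\,dp=\tfrac8{225}\,\eps^2\big(|\omega|^2-3\omega_3^2\big),\\
q(\zeta_\omega,\zeta)&=-4\iint w\,(\omega\cdot\xi)\,\zeta\cos t\sin t=-\eps\int(\omega\cdot\xi)\,\xi_3\,\zeta+O\big(\eps^2|\omega|\,\|\zeta\|\big).
\end{align*}
Write $(\omega\cdot\xi)\xi_3=\frac13\omega_3+g$. Then $g$ is a spherical harmonic of degree two, with $\int g^2=\frac1{15}(\omega_1^2+\omega_2^2)+\frac4{45}\omega_3^2$.

The functions $\zeta=\zeta_\omega-\frac\eps3\omega_3+b$, with $\omega\in\R^3$ and $b\in\mathcal P$, form a subspace of codimension four. Up to an error $O(\eps)(\eps^2|\omega|^2+\|b\|^2)$, the value of $q(\zeta)$ is
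\begin{multline*}
\tfrac8{225}\eps^2\big(|\omega|^2-3\omega_3^2\big)+\tfrac19\eps^2\omega_3^2+q_0(b)-2\eps\int gb\\
=\eps^2\Big(\frac{\omega_1^2+\omega_2^2}{75}+\frac{7\,\omega_3^2}{675}\Big)+q_0\Big(b-\frac\eps3g\Big).
\end{multline*}
The right hand side is at least $c\,(\eps^2|\omega|^2+\|b\|^2)$, with $c>0$ independent of $\eps$. Hence $q$ is positive definite on this subspace for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples} iii) for $N=3$]
Fix $\eps$ as in Lemma \ref{sphere}, with $w>0$. On $\mathcal H=L^2(S^2;H^1_0(\gO))$ consider
$$\mathcal Q(\psi)=\int w(p)\,Q_0(\psi(\cdot,p))\,dp .$$
We put $\xi=x/|x|$ and call $\psi\in\mathcal H$ tied if it is tied on almost every sphere.

\emph{Step 1: tied functions.} Let $\phi_j(\xi,p)$ be the eigenfunctions of $q$, orthonormal for the weight $w$, with eigenvalues $\kappa_j-2$ in increasing order. Then $\kappa_j\ge0$ and $\kappa_5>2$. For a tied $\psi=\sum g_j(r)\phi_j$,
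$$\mathcal Q(\psi)=\sum_j\int_\gO\Big(|g_j'|^2+\frac{\kappa_j}{r^2}g_j^2-\Lambda g_j^2\Big)dx .$$
Let $g_j\ne0$. If $j\ge5$, the $j$-th term is positive by the definition of $\Lambda$. If $g_j\perp h$, it is positive because then $g_j\in H^+$. So $\mathcal Q$ is positive on the nonzero tied elements of
$$\mathcal X=\Big\{\psi\in\mathcal H:\iint w\,\psi\,h\,\phi_j\,dx\,dp=0,\ j=1,\dots,4\Big\}.$$

\emph{Step 2: penalization.} For fixed $x\ne0$, the orthogonal projection of $L^2(w\,dp)$ onto the functions $\zeta(\tau)\sin t$ is
$$\Pi g=\frac{T(wg)}{T(w\sin t)}\,\sin t,\qquad Tg(\xi,\tau)=\int_0^\pi g(\cos t\,\xi+\sin t\,\tau)\sin^2t\,dt .$$
It preserves positivity, is bounded on $L^\infty$ uniformly in $x$, and is strongly continuous in $x$.

The map $T:L^2(S^2)\to L^2(SO(3))$ commutes with rotations, so it sends spherical harmonics of different degrees to orthogonal functions. If $g$ has degree $l$ and $P_l$ is the Legendre polynomial, the Funk--Hecke formula gives
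$$\|Tg\|_{L^2}^2=\|g\|_{L^2}^2\int_0^\pi\!\!\int_0^\pi P_l(\cos(t-t'))\sin^2t\,\sin^2t'\,dt\,dt' .$$
The integral tends to zero as $l\to\infty$, so $T$ is compact. Truncating the expansion in Dirichlet eigenfunctions of $\gO$ approximates the embedding $\mathcal H\subset L^2(\gO\times S^2)$ in operator norm. It follows that $\Pi:\mathcal H\to L^2(\gO\times S^2)$ is compact.

We claim that there are $0\le\chi\in C_c^\infty(\gO\setminus\{0\})$ and $c>0$ such that
\begin{equation}\label{penal}
\mathcal Q(\psi)+\iint\chi\,w\,|\psi-\Pi\psi|^2\,dx\,dp\ge c\,\|\psi\|^2_{L^2}\quad\text{on }\mathcal X .
\end{equation}
If not, take $\chi_n\to+\infty$ locally uniformly, $c=1/n$, and $\psi_n\in\mathcal X$ of unit $L^2$ norm violating \eqref{penal}. They are bounded in $\mathcal H$, and $\psi_n-\Pi\psi_n\to0$ in $L^2$ over compact subsets of $\gO\setminus\{0\}$. The Sobolev bound in $L^2(S^2;L^6(\gO))$ extends this convergence to all of $\gO$. As $\Pi$ is compact, a subsequence converges in $L^2$ to a tied $\psi\in\mathcal X\setminus\{0\}$ with $\mathcal Q(\psi)\le0$. This contradicts Step 1.

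\emph{Step 3: finitely many components.} Partition $S^2$ into sets $C_1,\dots,C_m$ of diameter at most $\delta$ and measures $\gamma_i>0$. From now on $p_i\in\R^3$ denotes the barycenter of $C_i$, and $w_i=\int_{C_i}w\,dp$. Then $\sum\gamma_ip_i=0$, and $A=\sum\gamma_ip_i\otimes p_i$ tends to $\frac13\mathrm{Id}$ as $\delta\to0$. So the $p_i$ span $\R^3$, and $B\Psi=A^{-1}\sum\gamma_i\psi_ip_i$ is a left inverse of $Y$ whose $j$-th column is $O(\gamma_j)$. Here and below the constants do not depend on the partition.

Identify $\Psi\in\R^m$ with the step function equal to $\psi_i$ on $C_i$. Let $P^0(x)$ be the matrix of the form
$$\int w\,|\Psi-\Pi\Psi|^2dp=\sum_iw_i\psi_i^2-\int w\,\Psi\,\Pi\Psi\,dp .$$
It is continuous for $x\ne0$, and its off-diagonal entries are nonpositive. If $v\perp x$, the function $p\mapsto p\cdot v$ is fixed by $\Pi$ and differs from $Yv$ by at most $\delta|v|$. Hence $(P^0Yv)_i=O(\delta\gamma_i|v|)$. By mollification we get a smooth $P^1$ with these same two properties near $\operatorname{supp}\chi$, and with $|P^1_{ij}-P^0_{ij}|\le\delta\gamma_i\gamma_j$ there.

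Let $\Gamma(x)=Y(\mathrm{Id}-\xi\otimes\xi)B$. Then $\Gamma Yv=Yv$ for $v\perp x$, and $\Gamma_{ij}=O(\gamma_j)$. The entries of $P^1\Gamma$ and of $\Gamma^tP^1\Gamma$ are $O(\delta\gamma_i\gamma_j)$. Therefore, for a suitable constant $C$,
$$P=\chi\,\big[(\mathrm{Id}-\Gamma)^tP^1(\mathrm{Id}-\Gamma)-C\delta\,\gamma\otimes\gamma\big]$$
is admissible, and $P_{ij}=\chi P^0_{ij}+O(\delta\gamma_i\gamma_j)$.

Let $G$ be given by Lemma \ref{realize}. Since $(\sum\gamma_i|\psi_i|)^2\le\sum\gamma_i\psi_i^2$, the form $Q$ of the solution $U=Y\varphi$ of \eqref{model} differs from the left hand side of \eqref{penal}, evaluated on step functions, by $O(\delta)\|\Psi\|^2_{L^2(\gO\times S^2)}$. For small $\delta$ it is thus positive definite on a subspace of codimension at most $4=d+1$. Lemma \ref{count} concludes the proof.
\end{proof}

\end{document}
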